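\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Phantom-like behaviour in a brane-world model with curvature effects of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal DGP branch mimics a phantom fluid without exotic matter, but only up to a finite redshift $\tilde z_b$. A positive Gauss-Bonnet (GB) term in the bulk is known to lower this redshift. We determine the effect of bulk curvature corrections of any order within quasi-topological gravity, whose lowest correction is the GB term. If the sequence of couplings, finite or infinite, changes sign $V$ times, we prove that the mimicry ends at a redshift obeying $1+z_b\leq K_V^{2/3}(1+\tilde z_b)$, for the same present matter density and equation of state. The constants $K_V=1,\frac32,\frac94,\frac{45}{16},\ldots$ are optimal. Thus no theory of finite order removes the breakdown. An infinite tower of corrections can remove it, and we give necessary and sufficient conditions for this to happen. Moreover, any continuous phantom history with a decreasing Hubble rate is reproduced by a convergent tower, to any accuracy and uniformly in $z\geq0$. This remains true when the GB coupling, or any finite set of couplings, is fixed beforehand.
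\end{abstract}


\maketitle

\section{Introduction}\label{sec1}

The accelerated expansion of the universe, first inferred from type Ia supernovae \cite{SN}, is usually described by a dark energy with an effective equation of state $w_{\rm eff}$. Recent data have renewed the interest in histories where $w_{\rm eff}<-1$ over some range of redshifts \cite{DESI}. A field with such a \emph{phantom} equation of state \cite{Caldwell} is, in its simplest form, unstable \cite{Cline}. It is therefore natural to ask how far gravity alone can imitate it.

A simple imitation occurs on the normal branch of the Dvali-Gabadadze-Porrati (DGP) brane \cite{DGP}, filled with cold dark matter (CDM) and a cosmological constant. In this $\Lambda$DGP model, due to Sahni and Shtanov \cite{SS} and to Lue and Starkman \cite{LS}, the bulk screens the cosmological constant by an amount proportional to the Hubble rate. The effective energy density then grows with time. For the same reason it vanishes at some redshift $\tilde z_b$, where $w_{\rm eff}$ has a pole \cite{Alam}, although the geometry stays regular. The model and its sign-changing density are still being studied in connection with current data \cite{Mukherjee,Akarsu}.

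Bouhmadi-L\'opez and Vargas Moniz \cite{BM} asked whether further curvature effects could eliminate this breakdown. They added a positive Gauss-Bonnet (GB) term to the bulk and found that the mimicry then ends at a smaller redshift. Later proposals changed other parts of the model. An $f(R)$ term on the brane, which carries a new scalar degree of freedom, was considered in Ref.~\cite{fR}. Nozari and Alipour \cite{NA} combined the GB term with an $f(R,\phi)$ brane action and reported a positive effective density, for assumed forms of the scale factor and of the scalar field. Without mirror symmetry, the contributions of the two sides of the bulk can cancel at large Hubble rate on the mixed branches of Ref.~\cite{asym}; as discussed there, those branches have a ghost when the brane is de Sitter.

Here we keep the brane of Ref.~\cite{BM} unchanged and let the bulk contain curvature terms of every order. We use the quasi-topological (QT) theories whose field equations are of second order in spherical symmetry \cite{QT,shell,Birkhoff}. Their junction conditions were obtained in Refs.~\cite{shell,shell2}. Sueto, Yoshimoto and Cano \cite{SYC} applied them to inflation on a brane without induced gravity. Four-dimensional non-polynomial analogues of these theories have been used to model dark energy \cite{Saridakis}. The idea that an infinite QT tower may achieve what no truncation does comes from the resolution of black hole singularities by Bueno, Cano and Hennigar \cite{RBH}.

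Within this class we answer the question of Ref.~\cite{BM}. We obtain ($i$) a bound, with optimal constant, on the extent of the phantom-like regime in terms of the number of sign changes of the couplings, ($ii$) necessary and sufficient conditions for that regime to cover all redshifts, and ($iii$) convergent towers which reproduce a prescribed phantom history. To our knowledge these three results are new. The conclusion of Ref.~\cite{BM} follows from ($i$) when there is no sign change.

In section \ref{sec2} we define the model. In section \ref{sec3} we reconstruct the bulk couplings from the Friedmann equation. Section \ref{sec4} contains the bound, and section \ref{sec5} deals with the theories that have no breakdown. We conclude in section \ref{sec6}. Appendix \ref{appA} proves the inequality behind the bound, and appendix \ref{appB} recovers the results of Ref.~\cite{BM}.

\section{$\Lambda$DGP-QT model and parameter constraints}\label{sec2}

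Up to boundary terms, the action is
\begin{align}
I={}&\frac{1}{2\kappa_5^2}\int d^5x\sqrt{-g^{(5)}}\Big[R^{(5)}+\sum_{n\geq2}\frac{3c_n}{5-2n}\mathcal Z_n\Big]\nonumber\\
&+\int d^4x\sqrt{-g}\Big[\frac{R}{2\kappa_4^2}-\Lambda+\mathcal L_m\Big],
\end{align}
where $\mathcal Z_n$ is the QT density of Ref.~\cite{shell}, a polynomial of degree $n$ in the Riemann tensor. The couplings are collected in the characteristic function
\begin{equation}
h(\psi)=\sum_{n\geq1}c_n\psi^n,\qquad c_1=1,\quad c_2=2\alpha,
\end{equation}
where $\alpha$ is the GB parameter. We assume that the series has a non-zero radius of convergence. We continue it analytically to a maximal interval $0\leq\psi<\psi_{\rm max}\leq\infty$. A theory is of order $N$ if $h$ is a polynomial of degree $N$.

We use two known results. First, the bulk vacuum solutions have the metric function $k-r^2\psi(r)$, where $k$ is the spatial curvature and
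\begin{equation}
h(\psi)=\frac{\mu}{r^4},
\label{bulk}
\end{equation}
with $\mu$ a mass parameter \cite{shell}. A bulk cosmological constant adds a constant to the right hand side. Second, a mirror symmetric brane at $r=a(t)$ with total energy density $\rho_{\rm tot}$ satisfies, on the normal branch,
\begin{equation}
\int_0^{\sqrt{\mathcal H^2-\psi(a)}}h'(\mathcal H^2-s^2)\,ds=\frac{\kappa_5^2}{6}\rho_{\rm tot},
\label{junction}
\end{equation}
where $\mathcal H^2=H^2+k/a^2$ (see Ref.~\cite{shell} and Eq.~(3.17) of Ref.~\cite{SYC}).\footnote{These equations are written there for $k=1$. Rescaling $r$ and $a$ gives any $k>0$. The reduced field equations are polynomial in $k$ at each order, so they also hold at $k=0$.} The remaining junction condition follows from this one and energy conservation.

As in Ref.~\cite{BM}, we take a Minkowski bulk, $\psi=0$, and a flat brane, $k=0$. Induced gravity contributes to the brane source, so that $\rho_{\rm tot}=\rho_m+\Lambda-3H^2/\kappa_4^2$. With the crossover scale $r_c=\kappa_5^2/(2\kappa_4^2)$, the Friedmann equation is
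\begin{align}
H^2&=\frac{\kappa_4^2}{3}(\rho_m+\Lambda)-\frac{G(H)}{r_c},\label{Friedmann}\\
G(H)&=\int_0^Hh'(H^2-s^2)\,ds,\label{defG}
\end{align}
for $H^2<\psi_{\rm max}$. We introduce $E=H/H_0$, the parameters
\begin{equation}
\Omega_m=\frac{\kappa_4^2\rho_{m_0}}{3H_0^2},\quad
\Omega_\Lambda=\frac{\kappa_4^2\Lambda}{3H_0^2},\quad
\Omega_{r_c}=\frac{1}{4r_c^2H_0^2},
\end{equation}
and the screening function $S(E)=G(H_0E)/(r_cH_0^2)$. It obeys $S(0)=0$ and $S'(0)=2\sqrt{\Omega_{r_c}}$. Then
\begin{equation}
E^2+S(E)=\Omega_m(1+z)^3+\Omega_\Lambda,
\label{Friedmannz}
\end{equation}
and at $z=0$ we get the constraint
\begin{equation}
\Omega_\Lambda=1-\Omega_m+S(1).
\label{constraint}
\end{equation}

The effective energy density is defined through $3H^2=\kappa_4^2(\rho_m+\rho_{\rm eff})$. Hence $\rho_{\rm eff}=\Lambda-6G(H)/\kappa_5^2$, and its dimensionless form is
\begin{equation}
D(E)\equiv\frac{\kappa_4^2\rho_{\rm eff}}{3H_0^2}=1-\Omega_m-\int_1^ES'(x)\,dx.
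\label{defD}
\end{equation}
We define $w_{\rm eff}$ by $\dot\rho_{\rm eff}+3H(1+w_{\rm eff})\rho_{\rm eff}=0$. Differentiating Eq.~(\ref{Friedmannz}) gives
\begin{gather}
(2E+S')\frac{dE}{dz}=3\Omega_m(1+z)^2,\label{Ray}\\
1+w_{\rm eff}=-\frac{E^2-D}{D}\,\frac{S'}{2E+S'}.\label{weff}
\end{gather}

Throughout the paper we assume that $0<\Omega_m<1$, that the present value $w_0$ of $w_{\rm eff}$ is below $-1$, and that $\dot H<0$ today. Equations (\ref{Ray}) and (\ref{weff}) then imply $S'(1)>0$ and
\begin{equation}
1+\frac{1-\Omega_m}{S'(1)}=\frac{1+\Omega_m}{2}+\frac{\Omega_m}{2|1+w_0|}\equiv\tilde E_b.
\label{Eb}
\end{equation}
In the $\Lambda$DGP model $S'$ is constant, so $D$ vanishes at $E=\tilde E_b$. The $\Lambda$DGP model with given $(\Omega_m,w_0)$ therefore has its pole at
\begin{equation}
\Omega_m(1+\tilde z_b)^3=\tilde E_b^2.
\label{zbtilde}
\end{equation}

For a general theory, let $z_b$ be the supremum of the redshifts $z$ such that, on $[0,z]$, the solution is differentiable and has $\rho_{\rm eff}>0$ and $w_{\rm eff}\leq-1$. By Eq.~(\ref{Ray}), $2E+S'$ cannot vanish on such an interval, so it stays positive. Thus $E$ increases with $z$, and the phantom-like regime is characterised by
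\begin{equation}
D(E)>0,\qquad S'(E)\geq0.
\label{phantom}
\end{equation}
Allowing $w_{\rm eff}$ to touch $-1$ only strengthens our upper bounds. All our examples will have $w_{\rm eff}<-1$.

\section{Normal DGP branch with quasi-topological effects}\label{sec3}

We first find which functions $G$ can occur. The Wallis integrals $W_n=\int_0^{\pi/2}\sin^n\phi\,d\phi$ satisfy
\begin{equation}
W_{2n-1}=\frac{(2n-2)!!}{(2n-1)!!},\qquad W_{n-1}W_n=\frac{\pi}{2n}.
\label{Wallis}
\end{equation}
Setting $s=H\cos\phi$ in Eq.~(\ref{defG}), we obtain for small $H$
\begin{equation}
G(H)=\sum_{n\geq1}nW_{2n-1}\,c_nH^{2n-1}=H+\frac83\alpha H^3+\ldots
\label{series}
\end{equation}
The first two terms give the known DGP-GB equation \cite{KMP,BM}. We write $G'(H)=u(H^2)$.

Equation (\ref{defG}) is an integral equation of Abel-Schl\"omilch type \cite{WW}. Its inverse can be written in the two forms
\begin{align}
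h'(\psi)&=\frac2\pi\int_0^{\pi/2}u(\psi\sin^2\phi)\,d\phi,\label{inv1}\\
\frac{h(\psi)}{\sqrt\psi}&=\frac4\pi\int_0^{\pi/2}G(\sqrt\psi\sin\phi)\sin\phi\,d\phi.\label{inv2}
\end{align}
For small $\psi$ both follow term by term from Eqs.~(\ref{Wallis}) and (\ref{series}). By analyticity they hold for all $0<\psi<\psi_{\rm max}$.

The $n$-th coefficient of $u$ is $c_n$ times the positive factor $n(2n-1)W_{2n-1}$, which grows only as a power of $n$. Together with Eq.~(\ref{inv1}), this has three consequences:
\begin{itemize}
\item[($i$)] The coefficients of $S'$, as a series in $E^2$, have the signs of $c_1,c_2,\ldots$ Also, $u$ and $h$ have the same radius of convergence.
\item[($ii$)] Any real polynomial or entire function of $E^2$ that is positive at $E=0$ is the function $S'$ for a unique choice of $r_c$ and $h$. The function $h$ is then a polynomial or entire, respectively. The terms of $S'$ up to $E^{2N-2}$ are in one-to-one correspondence with $(r_c,c_2,\ldots,c_N)$.
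\item[($iii$)] If $u>0$ on an interval containing $0$, then $h'>0$ on that interval.
\end{itemize}
The last property matters because $\kappa_5^2/h'$ is the effective gravitational coupling in the reduced bulk equations. If $h'>0$ on the whole real line, Minkowski space is also the only maximally symmetric vacuum.

\section{Phantom-like behaviour on the brane and the signs of the couplings}\label{sec4}

Let $V$ be the number of sign changes in the sequence $(1,c_2,c_3,\ldots)$, with zeros omitted. A theory of order $N$ has $V\leq N-1$. The model of Ref.~\cite{BM} and the infinite towers of Ref.~\cite{SYC} have $V=0$. In this section $V$ is finite, and we ask how large $z_b$ can be.

\subsection{Fixed $\Omega_m$ and $w_0$}

We compare models that have the same observables $\Omega_m$ and $w_0$. The comparison involves the constants
\begin{equation}
K_{2m}=\left[\frac{(2m+1)!!}{(2m)!!}\right]^2,\quad K_{2m+1}=\frac{2m+3}{2m+2}K_{2m},
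\label{KV}
\end{equation}
that is, $K_0=1$, $K_1=\frac32$, $K_2=\frac94$, $K_3=\frac{45}{16}$, and so on. They grow linearly,
\begin{equation}
\frac2\pi(V+1)<K_V<\frac2\pi(V+2).
\label{Kgrowth}
\end{equation}
In appendix \ref{appA} we prove Eq.~(\ref{Kgrowth}) and the following statement. \emph{Let $B>1$, and let $q$ be a real polynomial, of any degree, with at most $V$ sign changes in its coefficients. If $q(1)=1$ and $q\geq0$ on $[1,B^2]$, then}
\begin{equation}
\int_1^Bq(E^2)\,dE\geq\frac{B}{K_V}-1.
\label{key}
\end{equation}

Take $0<z<z_b$, and set $B=E(z)$ and $q(E^2)=S'(E)/S'(1)$. The coefficients of $q$ have $V$ sign changes, and $q\geq0$ on $[1,B^2]$ by Eq.~(\ref{phantom}). For a theory of finite order, Eq.~(\ref{key}) applies at once.

It also applies to an infinite tower. Since $V$ is finite, the $c_n$ eventually have one sign. By Pringsheim's theorem \cite{Titchmarsh}, such a series is singular at the positive point of its circle of convergence. The series of $h$, and hence that of $u$, therefore converges for $|\psi|<\psi_{\rm max}$. Thus the partial sums of $q$ converge uniformly on $[1,B^2]$. We make each partial sum non-negative there by adding a positive constant which tends to zero. This creates no sign change, because the constant term is already positive. Normalising at $1$, applying Eq.~(\ref{key}) and taking the limit gives Eq.~(\ref{key}) for $q$.

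On the other hand, by Eqs.~(\ref{defD}) and (\ref{Eb}), the condition $D(B)>0$ reads
\begin{equation}
\int_1^Bq(E^2)\,dE<\tilde E_b-1.
\label{budget}
\end{equation}
Hence $B<K_V\tilde E_b$. We also have $\Omega_m(1+z)^3=B^2-D(B)<B^2$. We now use Eq.~(\ref{zbtilde}) and let $z\to z_b$.

In conclusion, \emph{every finite or infinite tower whose couplings change sign $V$ times satisfies}
\begin{equation}
1+z_b\leq K_V^{2/3}\,(1+\tilde z_b).
\label{main}
\end{equation}
The magnitudes of the couplings do not enter. In particular, non-negative couplings never extend the phantom-like regime, and every theory of finite order has a finite $z_b$.

\subsection{Optimality of the bound}

Appendix \ref{appA} provides a polynomial $p_V$ of degree $V$, non-negative on $(-\infty,1]$ and with all its zeros in $(0,1]$, such that
\begin{equation}
p_V(0)=1,\qquad\int_0^1p_V(x^2)\,dx=\frac1{K_V}.
\label{pV}
\end{equation}
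For given $(\Omega_m,w_0)$, Eq.~(\ref{Eb}) fixes $S'(1)$. We put $X=K_V(\tilde E_b-1)$ and $B=\sqrt{1+X^2}$, and choose $S'(E)=S'(1)\,q(E^2)$ with
\begin{equation}
q(y)=(1-\epsilon)\,p_V\!\left(\frac{y-1}{X^2}\right)+\epsilon,\qquad0<\epsilon<1.
\end{equation}
We fix $\Omega_\Lambda$ by Eq.~(\ref{constraint}). Since $q>0$ on $[0,B^2]$, section \ref{sec3} gives a theory of order $V+1$ with $r_c>0$ and $h'>0$ on $[0,H_0^2B^2]$. The first term of $q$ has $V$ positive zeros and is positive at $y=0$. By Descartes' rule the couplings therefore have exactly $V$ sign changes.

For $\epsilon=0$, the substitution $s=\sqrt{E^2-1}$ gives
\begin{equation}
\int_1^Bq\,dE=\int_0^Xp_V\!\left(\frac{s^2}{X^2}\right)\frac{s\,ds}{\sqrt{1+s^2}}<\frac{X}{K_V}.
\end{equation}
This is the inequality (\ref{budget}), and it persists for small $\epsilon>0$. Therefore $\rho_{\rm eff}>0$ and $w_{\rm eff}<-1$ up to $E=B$. At that point $\Omega_m(1+z)^3=B^2-D(B)>X^2$, because $D(B)<1$.

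Thus, \emph{for every $V$ and every admissible $(\Omega_m,w_0)$, there is a theory of order $V+1$ with}
\begin{equation}
1+z_b>\left(1-\frac1{\tilde E_b}\right)^{2/3}K_V^{2/3}\,(1+\tilde z_b).
\label{lower}
\end{equation}
As $w_0\to-1$ we have $\tilde E_b\to\infty$, so the constant in Eq.~(\ref{main}) cannot be lowered for any $V$. Moreover, at fixed $(\Omega_m,w_0)$, the largest redshift accessible at order $N$ grows as $N^{2/3}$.

As an illustration, take $\Omega_m=0.26$ and the $w_0$ of the $\Lambda$DGP model with $\Omega_{r_c}=10^{-4}$, the values used in Ref.~\cite{BM}. Then $\tilde E_b=38$ and $\tilde z_b\simeq16.7$, and the bounds (\ref{main}) and (\ref{lower}) differ by less than $2\%$. To keep the mimicry up to recombination, $z\simeq1090$, one needs $K_V>480$, and hence more than $750$ sign changes.

\subsection{More general situations}

The obstruction at finite order does not depend on the bulk being flat. Consider a theory of order $N$, with $G$ now standing for the left hand side of Eq.~(\ref{junction}).

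In an anti-de Sitter bulk, $\psi=-\gamma^2H_0^2$ is constant. Then $S$ is an odd polynomial of degree $2N-1$ in $\sqrt{E^2+\gamma^2}$, so that
\begin{equation}
\frac{S'(E)}{S'(1)}=\frac{E\sqrt{1+\gamma^2}}{\sqrt{E^2+\gamma^2}}\;q(E^2),
\end{equation}
where $q$ has degree $N-1$ and $q(1)=1$. The prefactor is at least one for $E\geq1$. Hence Eq.~(\ref{budget}) still holds, and so does Eq.~(\ref{main}) with $V=N-1$.

Next let $\mu\neq0$, with any bulk cosmological constant, and suppose that $z_b=\infty$. Then $\rho_{\rm eff}$ lies between zero and its present value, so $H^2=Aa^{-3}+O(1)$ as $a\to0$, with $A>0$. Equation (\ref{bulk}) gives $\psi=O(a^{-4/N})$. For $N\geq2$ we have $\psi/H^2\to0$, and therefore $G\sim NW_{2N-1}c_NH^{2N-1}$. For $N=1$ we have $G^2=Aa^{-3}-\mu a^{-4}+O(1)$. Both contradict the boundedness of $\rho_{\rm eff}$. Dark radiation thus cannot remove the breakdown at finite order.

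\section{Phantom-like behaviour at all redshifts}\label{sec5}

We return to the Minkowski bulk. By Eq.~(\ref{main}), $z_b=\infty$ requires infinitely many sign changes. We now identify the towers for which it occurs.

\subsection{Necessary and sufficient conditions}

If $z_b=\infty$, then $E^2>\Omega_m(1+z)^3$ is unbounded. Hence $\psi_{\rm max}=\infty$, and $G'\geq0$ for all $H\geq H_0$.

Conversely, assume these two properties. The left hand side of Eq.~(\ref{Friedmannz}) then has a positive derivative for $E\geq1$ and is unbounded, so the solution exists for all $z\geq0$. Since $G$ is analytic and not constant, it increases strictly for $H\geq H_0$, towards a limit $G_\infty\leq\infty$. Therefore $\rho_{\rm eff}>0$ at every finite redshift if and only if $G_\infty\leq\kappa_5^2\Lambda/6$.

This limit can be read off from the bulk theory. Letting $\psi\to\infty$ in Eq.~(\ref{inv2}), we find
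\begin{equation}
\beta\equiv\lim_{\psi\to\infty}\frac{h(\psi)}{\sqrt\psi}=\frac4\pi\,G_\infty.
\label{beta}
\end{equation}
Here we use dominated convergence if $G_\infty$ is finite. Otherwise we use Fatou's lemma, $G$ being bounded from below.

In conclusion, \emph{the phantom-like behaviour holds at all $z\geq0$ if and only if ($i$) $h$ is analytic on $[0,\infty)$, ($ii$) the transform (\ref{defG}) is non-decreasing for $H\geq H_0$, and ($iii$) the limit (\ref{beta}), which then exists, satisfies}
\begin{equation}
\Lambda\geq\Lambda_c\equiv\frac{3\pi\beta}{2\kappa_5^2}.
\label{critical}
\end{equation}
In that case $\rho_{\rm eff}\to\Lambda-\Lambda_c$ as $z\to\infty$.

If in addition $h'>0$ on $[0,H_0^2]$, then $G_\infty>G(H_0)>0$. The function $h$ must then grow exactly as $\sqrt\psi$. By contrast, the regular black holes of Refs.~\cite{RBH,shell} arise when $h$ diverges at a finite $\psi$, so that $\psi$ stays bounded in Eq.~(\ref{bulk}) as $r\to0$. This violates condition ($i$). A tower that resolves black hole singularities in this way cannot also remove the breakdown, whatever the signs of its couplings.

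Since $\rho_{\rm eff}$ depends only on $H$, conditions ($i$)--($iii$) are unchanged if radiation is added to the CDM.

\subsection{Two explicit towers}

The simplest example has the square-root form familiar from Born-Infeld theory,
\begin{equation}
h(\psi)=\frac{2}{\ell^2}\left(\sqrt{1+\ell^2\psi}-1\right).
\end{equation}
The integral (\ref{defG}) is elementary, and the Friedmann equation becomes
\begin{equation}
H^2=\frac{\kappa_4^2}{3}(\rho_m+\Lambda)-\frac{\arctan(\ell H)}{\ell\,r_c}.
\end{equation}
Here $\beta=2/\ell$, so there is no breakdown precisely when $\kappa_5^2\Lambda\ell\geq3\pi$.

This example has $\alpha=-\ell^2/8<0$, and its series converges only for $|\psi|\leq\ell^{-2}$. Neither feature is needed. For any $\alpha>0$, consider the couplings
\begin{equation}
c_{j+1}=\frac{(2j-1)!!}{(2j)!!}\,\frac{j^2-3j+1}{(j+1)!}\,(-8\alpha)^j,\quad j\geq1,
\end{equation}
which include $c_2=2\alpha$. Equation (\ref{series}) gives
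\begin{equation}
G'(H)=(1+8\alpha H^2)^2\,e^{-8\alpha H^2}.
\end{equation}
The function $h$ is entire, and $h'>0$ on the real line by Eq.~(\ref{inv1}). A Gaussian integration gives
\begin{equation}
S(\infty)=\frac{11}{4}\sqrt{\frac{\pi\,\Omega_{r_c}}{3\,\Omega_\alpha}},\qquad\Omega_\alpha=\frac83\alpha H_0^2,
\end{equation}
and condition (\ref{critical}) is $S(\infty)\leq\Omega_\Lambda$.

This tower has no more parameters than the model of Ref.~\cite{BM}. For the values $(\Omega_m,\Omega_{r_c},\Omega_\alpha)=(0.26,10^{-4},0.01)$ used there, the GB term alone gives $z_b\simeq8$. The full tower has $S(\infty)\simeq0.28$ and $\Omega_\Lambda\simeq0.76$. It therefore has $D>0.47$ and $w_{\rm eff}<-1$ at every redshift.

\subsection{Prescribed phantom histories}

We finally ask which phantom histories can be obtained. Let $w_{\rm t}$ be a target equation of state, continuous in $a=1/(1+z)$ on $[0,1]$, with $w_{\rm t}<-1$ for $a>0$. We assume that the flat relativistic universe with CDM and this dark energy has $dE/dz>0$ for $z\geq0$. This includes every constant $w_{\rm t}$ with $-1/(1-\Omega_m)<w_{\rm t}<-1$. We also fix arbitrary values of $r_c>0$ and $c_2,\ldots,c_N$.

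As a function of $E\geq1$, the target density $D_{\rm t}$ is positive and $D_{\rm t}(1)=1-\Omega_m$. The function $\sigma=-dD_{\rm t}/dE$ is positive, continuous and integrable. We look for an entire $S'$ close to $\sigma$.

We put $y=E^2$. Let $T(y)$ be the Taylor polynomial of degree $N-1$ of $\ln S'$ at $y=0$; by section \ref{sec3} it is determined by $r_c,c_2,\ldots,c_N$. Carleman's theorem \cite{Carleman} states that, given continuous functions $f$ and $\delta>0$ on the real line, there is an entire function $\Psi$ with $|\Psi-f|<\delta$ on the whole line. If $f$ is real, $\Psi$ can be taken real there. For any $\eta>0$ we can therefore choose $\Psi$ such that
\begin{equation}
\left|T(y)+y^N\Psi(y)-\ln\sigma(\sqrt y)\right|<\eta\quad\text{for }y\geq1.
\end{equation}
We define
\begin{equation}
S'(E)=\exp\left[T(y)+y^N\Psi(y)+\tau\big(1-e^{-y^N}\big)\right].
\label{construct}
\end{equation}
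For $y\geq1$ the coefficient of $\tau$ lies between $\frac12$ and $1$. On that range $S'<\sigma$ if $\tau=-2\eta$, and $S'>\sigma$ if $\tau=2\eta$. By continuity, some intermediate $\tau$ gives
\begin{equation}
\int_1^\infty S'\,dE=\int_1^\infty\sigma\,dE,\qquad e^{-3\eta}<\frac{S'}{\sigma}<e^{3\eta}.
\label{close}
\end{equation}
We fix $\Lambda>0$ by Eq.~(\ref{constraint}).

The function (\ref{construct}) is entire in $y$ and positive for real $y$. Its exponent is $T+O(y^N)$. It thus defines an entire $h$ with $h'>0$ and with the prescribed $r_c,c_2,\ldots,c_N$. From Eqs.~(\ref{defD}) and (\ref{close}),
\begin{equation}
D(E)=D_{\rm t}(\infty)+\int_E^\infty S'(x)\,dx>0.
\label{Dtail}
\end{equation}
The left hand side of Eq.~(\ref{Friedmannz}) increases from $0$ to $\infty$ with $E$. The solution therefore exists for all $z>-1$, has $w_{\rm eff}<-1$ throughout, and tends to de Sitter space in the future.

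It remains to compare with the target. Equations (\ref{close}) and (\ref{Dtail}) give $e^{-3\eta}<D/D_{\rm t}<e^{3\eta}$ for $E\geq1$. We also have $D_{\rm t}<1$ and $E^2-D_{\rm t}\geq\Omega_m$. Hence each of the four factors in Eq.~(\ref{weff}) equals its target value times $1+O(\eta)$, uniformly in $E\geq1$. The same is true of $(1+z)^3=(E^2-D)/\Omega_m$. Since $w_{\rm t}$ is bounded and uniformly continuous in $a$, we obtain
\begin{equation}
\sup_{z\geq0}|w_{\rm eff}(z)-w_{\rm t}(z)|\longrightarrow0\quad\text{as }\eta\to0.
\end{equation}

In conclusion, \emph{for any $r_c$ and any finite set of couplings, the remaining couplings and $\Lambda$ can be chosen so that the brane follows the target to any accuracy, uniformly in $z\geq0$. The resulting $h$ is entire with $h'>0$, and the phantom-like behaviour holds for all $z>-1$.}

\section{Summary and conclusion}\label{sec6}

We have studied the normal DGP branch, with CDM and a cosmological constant, in a bulk with QT corrections of arbitrary order. The question was whether such corrections can eliminate the breakdown of the phantom mimicry, which a positive GB term only brings to a smaller redshift \cite{BM}.

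The signs of the couplings limit what can be achieved. With $V$ sign changes, $1+z_b$ exceeds its $\Lambda$DGP value at most by the factor $K_V^{2/3}$, and this constant is optimal [cf. Eqs.~(\ref{main}) and (\ref{lower})]. Corrections of finite order can therefore postpone the breakdown, but cannot remove it. An infinite tower removes it exactly when the screening is monotonic and saturates at or below the brane cosmological constant [cf. Eq.~(\ref{critical})]. Such towers exist for either sign of the GB coupling. They approximate any continuous past phantom history with $\dot H<0$, and they end in de Sitter space rather than in a big rip.

Our results, like those of Ref.~\cite{BM}, concern the homogeneous and isotropic dynamics. The linearised equations in the Minkowski bulk are those of Einstein gravity, because the terms beyond GB are at least cubic in the curvature. We have not established the stability of the brane under inhomogeneous perturbations. That would require the QT junction conditions without symmetry, which are not known \cite{SYC}. In addition, the towers of section \ref{sec5} act at cosmological curvatures, and we have treated them as exact classical theories. Whether a fundamental theory produces the required square-root growth of $h$ remains open.

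\appendix

\section{Proof of the inequality (\ref{key})}\label{appA}

\subsection{Polynomials of degree at most $V$}

We first show that a polynomial $p$ of degree at most $V$, non-negative on $[0,1]$, satisfies
\begin{equation}
\int_0^1p(x^2)\,dx\geq\frac{p(0)}{K_V}.
\label{classical}
\end{equation}
This step is a classical quadrature argument; see Ref.~\cite{Klurman} for related inequalities for monotone polynomials. Let $n=V+1$, and let $P_n$ be the Legendre polynomial. The two rules below have positive weights and are exact on $[-1,1]$ up to degree $2n-1$ \cite{AS}. They thus integrate $p(x^2)$ exactly.

For even $V$ we use the Gauss rule, whose nodes are the zeros of $P_n$. The node $x=0$ has weight $2/P_n'(0)^2=2/K_V$. For odd $V$ we use the Lobatto rule, whose nodes are $\pm1$ and the zeros of $P_n'$. The node $x=0$ has weight $2/[n(n+1)P_n(0)^2]=2/K_V$.

Dropping the other nodes gives Eq.~(\ref{classical}). Equality holds for the polynomial that vanishes at all of them,
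\begin{equation}
p_V(x^2)\propto
\begin{cases}
P_n(x)^2/x^2,&V\text{ even},\\
(1-x^2)P_n'(x)^2/x^2,&V\text{ odd}.
\end{cases}
\end{equation}
With the normalisation $p_V(0)=1$, it has the properties stated around Eq.~(\ref{pV}).

By Eq.~(\ref{Wallis}), $1/K_V$ equals $W_{V+1}^2$ for even $V$ and $W_VW_{V+2}$ for odd $V$. As $W_n$ decreases, $1/K_V$ lies strictly between $W_{V+1}W_{V+2}$ and $W_VW_{V+1}$. This proves Eq.~(\ref{Kgrowth}).

\subsection{Polynomials with at most $V$ sign changes}

We now reduce the general case to the previous one, in the spirit of the comparison theorems for Descartes systems \cite{BE}. We use two standard facts \cite{PS}. For $\zeta>0$, multiplying a non-zero polynomial by $\zeta-y$ increases its number of sign changes by at least one. Consequently, its number of positive zeros, counted with multiplicity, is at most its number of sign changes (Descartes' rule).

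Fix $M$ and let $J=[1,B^2]$. Let $\mathcal C$ be the set of polynomials of degree at most $M$, with at most $V$ sign changes, which are non-negative on $J$ and equal to $1$ at $y=1$. This set is closed. On it, the integral in Eq.~(\ref{key}) coincides with the norm $\int_1^B|q(E^2)|\,dE$ of a finite-dimensional space. The integral therefore attains its minimum, and it is enough to prove Eq.~(\ref{key}) for a minimiser $q$. Let $\zeta_1,\ldots,\zeta_j\in(1,B^2]$ be the zeros of $q$ in $J$, repeated according to multiplicity.

Suppose that $q$ contains $j+2$ or more monomials. Some non-zero combination $v$ of $j+2$ of them vanishes at $1,\zeta_1,\ldots,\zeta_j$, with multiplicities, since these are $j+1$ linear conditions. By Descartes' rule $v$ has no further positive zeros. Thus $v/q$ extends continuously to $J$ and does not vanish on $(1,B^2]$. We choose the sign of $v$ so that the ratio is positive there. For small $\epsilon>0$, the polynomial $q-\epsilon v$ is non-negative on $J$, equals $1$ at $y=1$, and has coefficients of the same signs as $q$. It belongs to $\mathcal C$ and has a smaller integral, which is a contradiction.

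Hence $q$ has at most $j+1$ monomials, and so at most $j$ sign changes. By Descartes' rule it has exactly $j$, and therefore $j\leq V$. We factorise
\begin{equation}
q=p\,\chi,\qquad p(y)=\prod_{i=1}^j\frac{\zeta_i-y}{\zeta_i-1}.
\end{equation}
Each factor of $p$ adds at least one sign change, so $\chi$ has none. Since $\chi(1)=1$, its coefficients are non-negative and $\chi\geq1$ on $J$. It follows that $0\leq p\leq q$ on $J$.

On $[0,1]$ the polynomial $p$ is non-increasing, with $p(0)\geq p(1)=1$. In particular $p\geq0$ on $[0,B^2]$, and we can apply Eq.~(\ref{classical}) to $p(B^2y)$. This gives
\begin{align}
\int_1^Bq(E^2)\,dE&\geq\int_0^Bp(E^2)\,dE-\int_0^1p(E^2)\,dE\nonumber\\
&\geq p(0)\left(\frac{B}{K_V}-1\right).
\end{align}
If $B\geq K_V$, this implies Eq.~(\ref{key}) because $p(0)\geq1$. If $B<K_V$, the right hand side of Eq.~(\ref{key}) is negative and there is nothing to prove.

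\section{Recovery of the $\Lambda$DGP-GB results}\label{appB}

In Ref.~\cite{BM} the models are compared with two of the parameters $(\Omega_m,\Omega_\Lambda,\Omega_{r_c})$ held fixed. These comparisons follow from the case $V=0$ of Eq.~(\ref{main}).

Let $c_n\geq0$ for all $n\geq2$, with at least one of them positive. Then $S$ is strictly convex, so $S'(0)<S(1)<S'(1)$. Equations (\ref{main}), (\ref{Eb}) and (\ref{constraint}) give
\begin{equation}
\sqrt{\Omega_m}\,(1+z_b)^{3/2}<1+\frac{1-\Omega_m}{S(1)}=\frac{\Omega_\Lambda}{S(1)}.
\label{V0}
\end{equation}
Let the $\Lambda$DGP model used for comparison have matter parameter $\hat\Omega_m>0$ and its pole at $\hat z_b$. We write $\hat E=\hat\Omega_m^{1/2}(1+\hat z_b)^{3/2}$. There are three cases:
\begin{itemize}
\item For fixed $\Omega_m$ and $\Omega_\Lambda$, we have $\hat E=\Omega_\Lambda/S(1)$.
\item For fixed $\Omega_\Lambda$ and $\Omega_{r_c}$, we have $\hat E=\Omega_\Lambda/S'(0)$ and $\hat\Omega_m=\Omega_m-S(1)+S'(0)$.
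\item For fixed $\Omega_m$ and $\Omega_{r_c}$, we have $\hat E=1+(1-\Omega_m)/S'(0)$.
\end{itemize}
In each case $\hat E$ is at least the right hand side of Eq.~(\ref{V0}), and $\hat\Omega_m\leq\Omega_m$. Therefore $z_b<\hat z_b$. For $h=\psi+2\alpha\psi^2$ these are the three analytic results of Ref.~\cite{BM}, which thus extend to every tower with non-negative couplings.

\end{document}
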